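\documentclass[11pt,reqno]{amsart}
\usepackage[text={400pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Bet}{Beta}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title[The limit theorem for symmetric cooperative motion]{An elementary proof of the limit theorem for symmetric cooperative motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Addario-Berry, Beckman and Lin that rescaled symmetric cooperative motion on $\Z$ converges to a Beta law, for every real $m>0$ and every initial distribution. We show that the difference between the distribution function of the process and that of its predicted limit evolves by doubly stochastic matrices, up to a negligible error. The argument uses only calculus. It needs no solution theory for partial differential equations and no convergence theorem for numerical schemes. A variant of it covers symmetric steps of any bounded range.
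\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

\subsection{The model and the main result}
Symmetric cooperative motion is a walk $(X_n,n\ge0)$ on $\Z$ whose chance of moving depends on its own law. At time $n$ one samples $m$ independent copies of $X_n$. If they all agree with $X_n$, then the walk makes a uniformly random step in $\{-1,1\}$, and if not, then $X_{n+1}=X_n$. The probabilities $p^n_k:=\P(X_n=k)$ therefore obey
\begin{equation}\label{e.p}
p^{n+1}_k=p^n_k-(p^n_k)^{m+1}+\tfrac12(p^n_{k-1})^{m+1}+\tfrac12(p^n_{k+1})^{m+1}.
\end{equation}
This recurrence preserves nonnegativity and total mass for every real $m>0$, and we take it as the definition. Thus we call $(X_n,n\ge0)$ an $\mathrm{SCM}(m,\mu)$ process if $X_0$ has law $\mu$ and \eqref{e.p} holds.

Our purpose is to give a simple proof of the following result of Addario-Berry, Beckman and Lin \cite[Theorem 1.1]{SCM}. With $\mathbf B$ denoting the Beta function, set
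\[
\rho:=\frac{m}{2(m+2)},\qquad
D:=\rho^{-1/2}\,\mathbf B\Big(\frac12,\frac{m+1}{m}\Big),\qquad
2L:=\frac{2^{\frac{m+1}{m+2}}(m+1)^{\frac1{m+2}}}{D^{\frac{m}{m+2}}\rho^{1/2}}.
\]

\begin{thm}\label{t.main}
Let $m>0$, let $\mu$ be any probability distribution on $\Z$, and let $(X_n,n\ge0)$ be an $\mathrm{SCM}(m,\mu)$ process. Then
\[
\frac{X_n}{n^{1/(m+2)}}\xrightarrow{d}2L\Big(B-\frac12\Big),
\]
where $B$ has the $\Bet\big(\frac{m+1}{m},\frac{m+1}{m}\big)$ distribution.
\end{thm}

\subsection{Main ideas, related work, and outline}
Let $\alpha:=1/(m+2)$ and $F^n_k:=\P(X_n\le k)$. As in \cite{SCM}, summing \eqref{e.p} gives $F^{n+1}=\cS F^n$, where
\begin{equation}\label{e.S}
(\cS F)_k:=F_k+\tfrac12\big[(F_{k+1}-F_k)^{m+1}-(F_k-F_{k-1})^{m+1}\big].
\end{equation}
We compare $F^n$ directly with $G^n_k:=V(k/n^\alpha)$, where $V$ is the cumulative distribution function (CDF) of the claimed limit. The comparison rests on two facts.
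\begin{itemize}
\item The sequence $G^n$ nearly solves the recurrence: $\cS G^n-G^{n+1}$ has $\ell^1$ norm $o(n^{\alpha-1})$.
\item For large $n$, the difference $\cS F^n-\cS G^n$ is the image of $F^n-G^n$ under a doubly stochastic matrix, so errors are never amplified.
\end{itemize}
The errors made up to time $n$ thus add up to $o(n^\alpha)$. On the other hand, a discrepancy of fixed size between $F^n$ and $G^n$ would have to extend over order $n^\alpha$ sites. This gives the theorem.

The case $m=1$ is due to Addario-Berry, Cairns, Devroye, Kerriou and Mitchell \cite{HRW}, who recognized \eqref{e.p} as a discretization of the porous medium equation. The proof for general $m$ in \cite{SCM} has four parts. It applies the Barles--Souganidis theorem \cite{BS} to Lipschitz initial data. It identifies the resulting viscosity solution by relating viscosity and distributional solutions. It then uses a sandwiching argument to reach initial laws whose atoms are at most $p^*:=(m+1)^{-1/m}$, a class on which $\cS$ preserves order. Finally, it shows by a case analysis that every initial law eventually enters this class.

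All four parts are absent here. The first three are avoided by summing the errors over the whole time evolution. The threshold $p^*$ comes from requiring the \emph{derivative} of $x^{m+1}$ to be at most $1$. Since the atoms of $G^n$ are small, we need this bound only for the slopes of \emph{chords} with one endpoint near $0$. For that it is enough that the atoms of $X_n$ stay away from $1$, which is true after a single step.

Two later proofs for $m=1$ come from work on the resistance of the series-parallel graph. Morfe \cite{Morfe} uses viscosity solutions, while Chen, Duquesne and Shi \cite{CDS} construct explicit sub- and supersolutions, as Auffinger and Cable \cite{AC} had done for the min-plus tree. Both papers treat a broad class of order-preserving recursions in two arguments. Addario-Berry, Barill, Cairns and Lin \cite{HD} prove the analogue of Theorem~\ref{t.main} in dimensions $d>1$, for $m\ge1$ and a deterministic starting point. They already use the discretized limit profile as an approximate solution. In their paper it serves to prove a priori estimates, and convergence then follows from compactness and PDE theory.

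Our tools also have classical antecedents. Deducing convergence from consistency and stability goes back to Lax and Richtmyer \cite{LR}. Rewriting a nonlinear scheme as a linear one with divided differences as coefficients is familiar from Harten's work \cite{Harten}, and the resulting $\ell^1$ contraction is in the spirit of Crandall and Tartar \cite{CT}. For the porous medium equation itself, comparison of solutions in a contracting transport distance appears, for example, in \cite{CGT}. No result from any of these papers is needed below.

Section~\ref{s.zkb} establishes the first of the two facts above. Section~\ref{s.proof} establishes the second and completes the proof of Theorem~\ref{t.main}. Section~\ref{s.ext}, which is not part of that proof, treats more general steps.

\subsection{Definitions and notation}
For $f\in\R^\Z$ we write $\norm f_q$ for the $\ell^q(\Z)$ norm and set $(\nabla f)_k:=f_k-f_{k-1}$. Products and powers of sequences are taken entrywise. A \emph{CDF on $\Z$} is a nondecreasing sequence with limits $0$ and $1$ at $-\infty$ and $+\infty$. A matrix indexed by $\Z$ is \emph{doubly stochastic} if its entries are nonnegative and each row and column sums to $1$. By the triangle inequality, such a matrix increases neither $\norm\cdot_\infty$ nor $\norm\cdot_1$.

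\section{The ZKB profile and its discretization}\label{s.zkb}

\subsection{The ZKB profile}
The self-similar (ZKB, or Barenblatt) solution of the porous medium equation has the profile
\[
u(x):=\Big[\frac{2\rho}{m+1}\,(L^2-x^2)\Big]_+^{1/m}.
\]
By the definitions of $D$ and $L$,
\[
\Big(\int_\R u\Big)^m=\frac{2\rho}{m+1}\,L^{m+2}\,(\rho^{1/2}D)^m=1.
\]
Since $u(2L(t-\frac12))$ is proportional to $[t(1-t)]_+^{1/m}$, it follows that $u$ is the density of $2L(B-\frac12)$. Hence $V(x)=\int_{-\infty}^xu$. The function $w:=u^{m+1}$ is continuously differentiable on all of $\R$, because $(m+1)/m>1$, and
\begin{equation}\label{e.ode}
w'(x)=-2\alpha\,x\,u(x).
\end{equation}

\subsection{The discretized profile}
For $n\ge1$, the sequence $G^n_k=V(k/n^\alpha)$ is a CDF on $\Z$ with
\begin{equation}\label{e.flat}
\norm{\nabla G^n}_\infty\le u(0)\,n^{-\alpha}.
\end{equation}
We now use \eqref{e.ode} to show that it almost satisfies the recurrence.

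\begin{lemma}\label{l.consistent}
The error $r^n:=\cS G^n-G^{n+1}$ satisfies $\norm{r^n}_1=o(n^{\alpha-1})$.
\end{lemma}

\begin{proof}
For $h>0$ and $y\in\R$, let
\[
u_h(y):=\frac{V(y)-V(y-h)}{h},\qquad
Q_h(y):=\frac{u_h(y+h)^{m+1}-u_h(y)^{m+1}}{h}.
\]
We first check that, for every $x\in\R$,
\begin{equation}\label{e.Q}
Q_h(y)\to w'(x)\qquad\text{as }(y,h)\to(x,0).
\end{equation}
If $|x|<L$, then $V$ is smooth near $x$, so its second difference quotient $(u_h(y+h)-u_h(y))/h$ tends to $u'(x)$. The mean value theorem for $t\mapsto t^{m+1}$ then gives $Q_h(y)\to(m+1)u(x)^mu'(x)=w'(x)$. If $|x|\ge L$, write $u_h(y)=u(\xi)$ and $u_h(y+h)=u(\xi')$ with $\xi,\xi'\in[y-h,y+h]$. Then
\[
|Q_h(y)|=\frac{|w(\xi')-w(\xi)|}{h}\le2\max_{[y-h,y+h]}|w'|\to0,
\]
since $w'$ is continuous and $w'(x)=0$. This proves \eqref{e.Q}.

Now take $h=n^{-\alpha}$ and $y=kh$. Since $(\nabla G^n)_k=hu_h(y)$ and $h^{m+2}=1/n$,
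\begin{equation}\label{e.r}
n\,r^n_k=\tfrac12Q_h(y)-n\Big[V\big((1+\tfrac1n)^{-\alpha}y\big)-V(y)\Big].
\end{equation}
If $n\to\infty$ and $y\to x$, then by \eqref{e.Q} and the continuity of $V'=u$, the right-hand side tends to $\frac12w'(x)+\alpha xu(x)$. This limit is $0$ by \eqref{e.ode}.

If $|k|\ge L(n+1)^\alpha+1$, then $G^n_{k-1}=G^n_k=G^n_{k+1}=G^{n+1}_k$, so $r^n_k=0$. There are $O(n^\alpha)$ other sites, and for them $y$ stays in a fixed compact interval. Choosing among these a site $k=k(n)$ that maximizes $|r^n_k|$, and passing to subsequences along which $y$ converges, we obtain $n\norm{r^n}_\infty\to0$. The lemma follows.
\end{proof}

\section{Comparison with diffuse distributions and the proof of Theorem \ref{t.main}}\label{s.proof}

\subsection{Comparison with diffuse distributions}
The only a priori estimate we need on the process is the following.

\begin{lemma}\label{l.atoms}
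There is $b=b(m)<1$ such that $p^n_k\le b$ for all $n\ge1$ and $k\in\Z$.
\end{lemma}

\begin{proof}
Put $x=p^{n-1}_k$. At time $n-1$ the two neighbours of $k$ carry mass at most $1-x$, so \eqref{e.p} gives
\[
p^n_k\le x-x^{m+1}+\frac{1-x}{2}=\frac{1+x}{2}-x^{m+1}.
\]
The right-hand side is continuous and strictly less than $1$ on $[0,1]$. Let $b$ be its maximum.
\end{proof}

\begin{lemma}\label{l.stable}
For every $b\in(0,1)$ there is $\delta>0$ with the following property. If $F$ and $G$ are CDFs on $\Z$ with $\norm{\nabla F}_\infty\le b$ and $\norm{\nabla G}_\infty\le\delta$, then
\[
\cS F-\cS G=T(F-G)
\]
for some doubly stochastic matrix $T$, which depends on $F$ and $G$.
\end{lemma}

\begin{proof}
For $x,y\ge0$ we have $x^{m+1}-y^{m+1}=a(x,y)(x-y)$, where
\[
a(x,y):=(m+1)\int_0^1\big(tx+(1-t)y\big)^m\,dt.
\]
This function is nonnegative, continuous and increasing in each variable, and $a(b,0)=b^m<1$. Choose $\delta>0$ with $a(b,\delta)\le1$. Then $a_k:=a((\nabla F)_k,(\nabla G)_k)$ lies in $[0,1]$ for every $k$. With $e:=F-G$, \eqref{e.S} gives
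\begin{align}
(\cS F-\cS G)_k
&=e_k+\frac{a_{k+1}}2(e_{k+1}-e_k)-\frac{a_k}2(e_k-e_{k-1})\label{e.T}\\
&=\frac{a_k}2\,e_{k-1}+\Big(1-\frac{a_k+a_{k+1}}2\Big)e_k+\frac{a_{k+1}}2\,e_{k+1}.\notag
\end{align}
These coefficients form a nonnegative symmetric matrix whose rows sum to $1$.
\end{proof}

\subsection{The proof of Theorem \ref{t.main}}\label{ss.proof}
It remains to add up the errors.

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $e^n:=F^n-G^n$. By \eqref{e.flat} and Lemmas~\ref{l.atoms} and~\ref{l.stable}, there are $N\ge1$ and doubly stochastic matrices $(T_n,n\ge N)$ such that
\[
e^{n+1}=\cS F^n-\cS G^n+r^n=T_ne^n+r^n\qquad\text{for all }n\ge N.
\]
Fix $\eps>0$. Since $e^N_k\to0$ as $|k|\to\infty$, we can write $e^N=s^N+z^N$, where $\norm{s^N}_\infty\le\eps$ and $z^N$ has finite support. For $n\ge N$, define
\[
s^{n+1}:=T_ns^n,\qquad z^{n+1}:=T_nz^n+r^n.
\]
Then $e^n=s^n+z^n$ and $\norm{s^n}_\infty\le\eps$ for all $n\ge N$. Moreover, by Lemma~\ref{l.consistent},
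\[
\norm{z^n}_1\le\norm{z^N}_1+\sum_{j=N}^{n-1}\norm{r^j}_1=o(n^\alpha).
\]
As $|z^n_k|\ge\eps$ whenever $|e^n_k|\ge2\eps$, we deduce that
\begin{equation}\label{e.count}
\#\{k:|e^n_k|\ge2\eps\}=o(n^\alpha).
\end{equation}

Suppose that $e^n_k\ge3\eps$ for some $k$. Since $F^n$ is nondecreasing, \eqref{e.flat} shows that $e^n_{k+j}\ge2\eps$ for all integers $0\le j\le\eps n^\alpha/u(0)$. In the same way, if $e^n_k\le-3\eps$, then $e^n_{k-j}\le-2\eps$ for all such $j$. For large $n$, both possibilities contradict \eqref{e.count}. Since $\eps$ was arbitrary, $\norm{e^n}_\infty\to0$. Hence, for every $x\in\R$,
\[
\P(X_n\le xn^\alpha)=F^n_{\lfloor xn^\alpha\rfloor}=V\Big(\frac{\lfloor xn^\alpha\rfloor}{n^\alpha}\Big)+o(1)\to V(x).\qedhere
\]
\end{proof}

\section{Generalizations and extensions}\label{s.ext}
Longer steps are raised as a natural generalization in \cite[Section 7.1]{SCM}, where the failure of monotonicity is identified as the obstacle. For symmetric steps our argument survives this failure, provided that we measure errors in a Hilbert norm. The contraction \eqref{e.hilbert} below is a discrete form of the $H^{-1}$ contraction for the porous medium equation, which goes back to Brezis \cite{Brezis}.

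Let $\kappa$ be a symmetric, finitely supported probability distribution whose support generates the group $\Z$, and let $\sigma^2$ be its variance. When the steps have law $\kappa$, the recurrence \eqref{e.p} becomes
\begin{equation}\label{e.general}
p^{n+1}=p^n-A\big[(p^n)^{m+1}\big],\qquad Af:=f-\kappa*f.
\end{equation}

\begin{thm}\label{t.general}
Let $m>0$, and let $(X_n,n\ge0)$ be $\Z$-valued random variables whose laws satisfy \eqref{e.general}. Then $X_n/(\sigma^2n)^{1/(m+2)}\xrightarrow{d}2L(B-\frac12)$.
\end{thm}

\begin{proof}
Let $M$ be convolution with the sequence $M_i:=\sum_j\kappa_j(|j|-|i|)_+$, whose sum is $\sigma^2$. By the formula for the Fej\'er kernel, its Fourier multiplier is
\[
\widehat M(\theta)=\sum_j\kappa_j\frac{1-\cos j\theta}{1-\cos\theta},\qquad\widehat M(0)=\sigma^2.
\]
Thus $A=\frac12\nabla M\nabla^*$, where $(\nabla^*f)_k=f_k-f_{k+1}$, and the CDFs evolve by the map $\widetilde\cS F:=F+M(\cS F-F)$. The multiplier is continuous, and it is strictly positive because the support of $\kappa$ generates $\Z$. Therefore $\norm z_*:=\langle z,M^{-1}z\rangle^{1/2}$ is a norm on $\ell^2(\Z)$ equivalent to $\norm z_2$.

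Redefine $h:=(\sigma^2n)^{-\alpha}$, $G^n_k:=V(kh)$ and $r^n:=\widetilde\cS G^n-G^{n+1}$. Then \eqref{e.r} holds with $Q_h(y)$ replaced by the average $\sigma^{-2}\sum_iM_iQ_h(y+ih)$, which has the same limit by \eqref{e.Q}. As before, $\norm{r^n}_\infty=o(1/n)$ and $r^n$ is supported on $O(n^\alpha)$ sites. Hence $\norm{r^n}_2=o(n^{\alpha/2-1})$.

Lemma~\ref{l.atoms} remains true, with $b$ now depending on $\kappa$. Indeed, $\kappa_0<1$ and $\kappa_j\le\frac12$ for $j\ne0$, so the bound in its proof becomes $\frac{1+x}2-(1-\kappa_0)x^{m+1}<1$. By \eqref{e.T}, the difference $e^n:=F^n-G^n$ therefore satisfies, from some time $N$ on,
\[
e^{n+1}=T_ne^n+r^n,\qquad T_nz:=z-\tfrac12M\nabla^*(a\nabla z),
\]
where $a\in[0,1]^\Z$ depends on $n$. Write $f=\nabla z$. Then $\nabla T_nz=(1-a)f+\kappa*(af)$, so
\begin{equation}\label{e.tv}
\norm{\nabla T_nz}_1\le\norm{\nabla z}_1.
\end{equation}
Also, $A$ has norm at most $2$ on $\ell^2(\Z)$ and $a^2\le a$, so for $z\in\ell^2(\Z)$,
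\begin{equation}\label{e.hilbert}
\norm{T_nz}_*^2=\norm z_*^2-\langle f,af\rangle+\tfrac12\langle af,A(af)\rangle\le\norm z_*^2.
\end{equation}

Fix $\eps>0$. Since $e^N$ vanishes at infinity and $\nabla e^N\in\ell^1(\Z)$, truncating $e^N$ to a large interval gives $e^N=s^N+z^N$ with $\norm{\nabla s^N}_1\le\eps$ and $z^N$ finitely supported. Define $s^n$ and $z^n$ as in Section~\ref{ss.proof}. Each $s^n$ vanishes at infinity, so \eqref{e.tv} gives $\norm{s^n}_\infty\le\norm{\nabla s^n}_1\le\eps$. By \eqref{e.hilbert},
\[
\norm{z^n}_*\le\norm{z^N}_*+\sum_{j=N}^{n-1}\norm{r^j}_*=o(n^{\alpha/2}).
\]
Thus $\#\{k:|e^n_k|\ge2\eps\}\le\eps^{-2}\norm{z^n}_2^2=o(n^\alpha)$, which is \eqref{e.count}. The last paragraph of Section~\ref{ss.proof}, with $(\sigma^2n)^\alpha$ in place of $n^\alpha$, completes the proof.
\end{proof}

\end{document}
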